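# Solomon's rigidity theorem at every prime, and ε-isomorphisms for characters of p-adic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solomon proved that a Stark-type formula in a cyclotomic tower over a totally real field holds at all integers and all high levels once it holds infinitely often. He assumed that p is odd and splits completely. We prove this for every prime and every totally real field, one character at a time, and down to the bottom of the tower. The main step is the rank one case of Kato's local ε-conjecture over an arbitrary finite extension of ℚ_p, with p inverted.

## 1. Results

### 1.1. Notation

Fix a prime $p$ and embeddings of $\overline{\mathbb Q}$ in $\mathbb C$ and $\overline{\mathbb Q}_p$. Let $\kappa$ be the cyclotomic character, $\zeta_n=e^{2\pi i/n}$, and $t=\log[(\zeta_{p^n})_n]\in B_{\rm dR}$. For each prime $l$, let $\mathbf e$ be the character $x\mapsto e^{2\pi ix}$ of $\mathbb Q_l/\mathbb Z_l$. Put $\Gamma^*(n)=(n-1)!$ for $n\ge1$ and $\Gamma^*(n)=(-1)^n/(-n)!$ for $n\le0$. The reciprocity map ${\rm rec}$ sends uniformisers to arithmetic Frobenius elements.

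Let $F/\mathbb Q_l$ be finite, with integers $O$, uniformiser $\pi$ and different $\mathfrak D$. For a smooth character $\delta$ of $F^\times$ of conductor $\pi^a$, put
$$\mathfrak g(\delta)=\sum_{x\in(O/\pi^a)^\times}\delta(x/b)\,\mathbf e({\rm Tr}(x/b)),\qquad bO=\pi^a\mathfrak D .$$
For $a=0$ this means $\delta(b)^{-1}$.

Let $k$ be totally real of degree $r$ and discriminant $d_k$. Let $K/k$ be a finite, totally real, abelian extension, with cyclotomic $\mathbb Z_p$-extension $K_\infty=\bigcup K_n$. Put
$$G={\rm Gal}(K_\infty/k),\qquad \Lambda=\mathbb Z_p[[G]][1/p],\qquad U=\mathbb Q\otimes\varprojlim U^1(K_n\otimes\mathbb Q_p),$$
where $U^1$ denotes principal units. Fix extensions $\tau_1,\dots,\tau_r:\overline{\mathbb Q}\to\overline{\mathbb Q}_p$ of the embeddings of $k$.

An *arithmetic character* of $G$ is one of the form $\rho=\chi\langle\kappa\rangle^{1-m}$, with $\chi$ of finite order and $m\in\mathbb Z$. Write $\rho=\vartheta\kappa^{1-m}$. Let $\mathfrak f$ be the finite conductor of $\vartheta$, and put $\vartheta_v=\vartheta\circ{\rm rec}_v$ and $g(\vartheta)=\prod_{v\nmid\infty}\mathfrak g(\vartheta_v)$.

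Call $\rho$ *regular* unless $m\in\{0,1\}$ and $\vartheta_v=1$ for some $v\mid p$. This excludes only finitely many characters. A *branch* is the set of characters with a given restriction to ${\rm Gal}(K_\infty/k_\infty)$.

Let $\rho$ be regular. The embedding $\tau_i$ identifies $\overline{\mathbb Q}_p$ with an algebraic closure of some $k_v$. Kummer theory sends $u\in U$ to a class in $H^1(k_v,\rho^{-1}(1))$. Take its Bloch–Kato logarithm if $m\ge1$, and its dual exponential if $m\le0$. The basis $(\zeta_{p^n})$ of $\mathbb Z_p(1)$ and multiplication $B_{\rm dR}\otimes\overline{\mathbb Q}_p\to B_{\rm dR}$ turn this into an element of $t^{-m}B_{\rm dR}^+$. Let $\lambda_{i,\rho}(u)\in\mathbb C_p$ be its coefficient of $t^{-m}$. For a character $\chi$ of ${\rm Gal}(K_n/k)$ this is the usual Stark regulator entry:
$$\lambda_{i,\chi}(u)=\sum_g\chi(g)^{-1}\log_p\tau_i(gu_n).\tag{1}$$

For $\eta=u_1\wedge\dots\wedge u_r$ define
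$$\mathcal R_\rho(\eta)=\frac{\Gamma^*(1-m)^r\,\det(\lambda_{i,\rho}(u_j))}{\sqrt{d_k}\;g(\vartheta)\,(d_kN\mathfrak f)^{m-1}}\prod_{v\mid p,\ v\nmid\mathfrak f}\frac{1-\vartheta(v)Nv^{-m}}{1-\vartheta(v)^{-1}Nv^{m-1}},$$
and extend linearly to $\bigwedge^r_\Lambda U$. For any finite set $S$ of primes not above $p$, put
$$\mathcal L_S(\rho)=L_p(m,\chi)\prod_{v\in S,\ v\nmid\mathfrak f}\bigl(1-\rho({\rm Frob}_v)^{-1}\bigr).$$

### 1.2. The main theorem

**Theorem A.** *Let $p$, $k$, $K$ and $S$ be arbitrary as above.*

1. *There is a unique $\Lambda$-linear map ${\rm Col}:\bigwedge^r_\Lambda U\to\Lambda$ with $\rho({\rm Col}\,\eta)=\mathcal R_\rho(\eta)$ for all regular $\rho$.*
2. *Let $\eta\in\bigwedge^r_\Lambda U$. If*
$$\mathcal L_S(\rho)=2^r\,\mathcal R_\rho(\eta)\tag{2}$$
*holds for infinitely many regular $\rho$ in a branch, then it holds for every regular $\rho$ in that branch.*
3. *The kernel of ${\rm Col}$ is the torsion submodule, and its image is the characteristic ideal of $U_{\rm tors}$. If $S\ne\emptyset$ and no completion of any $K_n$ above $p$ contains $\mu_{2p}$, then exactly one $\eta$ satisfies (2) for all regular $\rho$.*

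In particular, the $p$-adic Stark formula at $s=1$ for infinitely many characters of a branch forces the corresponding formulas at all integers.

### 1.3. Previous results and what is new

Solomon [So, Theorems 4.1 and 6.1] assumes that $p$ is odd, that $p$ splits completely in $k$, and that $K/k$ ramifies outside $p$. He treats only characters whose level is at least an explicit $n_2\ge1$. Section 7.2 shows that his theorems are special cases of A(2). Burns and Sano [BS] later constructed a higher rank Coleman map for $k(\mu_{p^\infty})/k$ when $p$ is odd and unramified in $k$. See [ADK, At] for recent related work.

The obstacle in general is Kato's local ε-conjecture [Ka, FK] for representations induced from characters of $G_{k_v}$. As surveyed in [IN], the conjecture is known for these representations of $G_{\mathbb Q_p}$:

- rank one (Kato; Venjakob [Ve]);
- crystalline (Benois–Berger [BB]; Loeffler–Venjakob–Zerbes [LVZ]);
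- trianguline (Nakamura [N1]);
- rank two (Nakamura [N2]; Rodrigues Jacinto [RJ]).

These cases do not cover a general character once $[k_v:\mathbb Q_p]\ge3$.

Over an arbitrary local field, Nickel [Ni] treats the unramified $\mathbb Z_p$-tower over a maximal order. Malcic, Steingart, Venjakob and Witzelsperger [MSVW] prove an analogue of the conjecture for *analytic* cohomology on the one-dimensional Schneider–Teitelbaum character variety. That analogue concerns a single embedding, and the cyclotomic direction does not lie in that variety unless the field is $\mathbb Q_p$.

Theorem B below gives a bounded ε-isomorphism for Galois cohomology on the whole character space of any $p$-adic field. Theorems A and B are, to my knowledge, new. I do not prove the integral form of Kato's conjecture or a formula at the non-regular characters. Nor do I prove that the element in A(3) comes from global units.

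The proof first shows that the ε-isomorphisms vary analytically along the Schneider–Teitelbaum disc of each embedding separately. They do not vanish there, so their absolute value is constant. A Hartogs lemma then produces one bounded function of all the variables.

## 2. The local theorem

Let $F/\mathbb Q_p$ have degree $d$, residue cardinality $q$ and maximal unramified subfield $F_0$. Let $C$ be the completion of $\overline F$. Order the embeddings $\tau:F\to\overline{\mathbb Q}_p$ and extend each to $\overline F$. Coefficients lie in a finite extension $L/\mathbb Q_p$ containing all $\tau(F)$, which we enlarge freely.

View characters of $G_F$ as characters of $F^\times$ through $x\mapsto{\rm rec}(x)^{-1}$. Thus $\kappa(x)=N_{F/\mathbb Q_p}(x)|x|_F$. Call $\chi$ *algebraic* if
$$\chi=\chi_0\prod_\tau\tau^{h_\tau}$$
with $\chi_0$ smooth and integer *weights* $h_\tau$. Call it *regular* if also $\chi_0\notin\{1,|\cdot|_F\}$.

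For regular $\chi$, let $\pi^a$ be the conductor of $\chi_0$, let $\beta=\chi_0(\pi)$, and put
$$J(\chi_0)=\begin{cases}q^{-a}\mathfrak g(\chi_0)&a>0,\\[2pt] \mathfrak g(\chi_0)\dfrac{1-q^{-1}\beta^{-1}}{1-\beta}&a=0.\end{cases}$$
Give $O$ volume 1. The standard Gauss sum identities give
$$J(\chi_0)=\int_{F^\times}\chi_0(x)\mathbf e({\rm Tr}\,x)\frac{dx}{|x|_F},\qquad J(\chi_0)J(\chi_0^{-1}|\cdot|_F)=\chi_0(-1)N\mathfrak D.\tag{3}$$
The integral is a sum over the shells $\pi^iO^\times$, with the geometric series near $0$ summed formally.

Let $D_\tau=(B_{\rm dR}\otimes_{F,\tau}L(\chi))^{G_F}$. Apply $\tau$ to $B_{\rm dR}$, multiply, and take the coefficient of $t^{-h_\tau}$. This gives an isomorphism ${\rm per}_\tau:D_\tau\otimes_L\mathbb C_p\to\mathbb C_p$.

For regular $\chi$, the groups $H^0$ and $H^2$ vanish, and [BK, §3] gives an exact sequence
$$0\to\bigoplus_{h_\tau\ge1}D_\tau\xrightarrow{\exp}H^1(F,L(\chi))\xrightarrow{\exp^*}\bigoplus_{h_\tau\le0}D_\tau\to0.$$
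Write $B_e=B_{\rm cris}^{\varphi=1}$. Then $\exp(y)$ is the class of $g\mapsto(g-1)\tilde y$, where $\tilde y\in B_e\otimes L(\chi)$ has the same polar part as $y$. The image of a class $x$ in $H^1(F,B_{\rm dR}^+\otimes L(\chi))$ is $\log\kappa\cdot\exp^*x$. The maps $\exp$ and $\exp^*$ are adjoint up to a fixed sign [Ka, II.1.4.1].

Extend scalars to $\mathbb C_p$. Put
$$b_\tau=\exp({\rm per}_\tau^{-1}1)\quad(h_\tau\ge1),\qquad \lambda_\tau={\rm per}_\tau\circ\exp^*_\tau\quad(h_\tau\le0).$$
For $h_\tau\ge1$, choose linear forms $\lambda_\tau$ dual to the $b_\tau$. The wedge of all $d$ forms is independent of this choice. Define
$$\varepsilon_\chi=J(\chi_0)^{-1}\prod_\tau\Gamma^*(1-h_\tau)\cdot\bigwedge_\tau\lambda_\tau\ :\ \textstyle\bigwedge^dH^1(F,L(\chi))\otimes_L\mathbb C_p\xrightarrow{\ \sim\ }\mathbb C_p .$$

Let $\Gamma_F\cong\mathbb Z_p^{d+1}$ be the maximal torsion-free abelian pro-$p$ quotient of $G_F$. Fix any continuous $\chi_1:G_F\to O_L^\times$. Let $\mathbb T=O_L[[\Gamma_F]]$, with $g$ acting by $\chi_1(g)[g]$. The complex $R\Gamma(F,\mathbb T)$ is perfect and commutes with base change [FK, 1.6.5]. So $\Delta=\det^{-1}R\Gamma(F,\mathbb T)$ is free of rank one, and it specialises to $\bigwedge^dH^1$ at regular characters.

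**Theorem B.** *Put $\mathbf\Lambda=O_{\mathbb C_p}[[\Gamma_F]][1/p]$. There is a unique isomorphism $\varepsilon:\Delta\otimes\mathbf\Lambda\to\mathbf\Lambda$ which specialises to $\varepsilon_{\chi_1\xi}$ at every character $\xi$ of $\Gamma_F$ such that $\chi_1\xi$ is regular.*

Fix a basis $\mathbf z$ of $\Delta$, and put $f(\chi)=\varepsilon_\chi(\mathbf z)\in\mathbb C_p^\times$. We must interpolate $f$ by a unit of $\mathbf\Lambda$.

## 3. A Hartogs lemma

For $1\le i\le n$, let $Z_i$ be the set of torsion points of a one-dimensional formal group of finite height over the integers of a $p$-adic field. Put $Z=\prod Z_i$, and let $\|\cdot\|$ denote the Gauss norm.

**Lemma 1.**

(a) *Every bounded power series $H$ in $n$ variables over $\mathbb C_p$ satisfies $\|H\|=\sup_Z|H|$.*

(b) *Suppose $\phi:Z\to O_{\mathbb C_p}$ is given, in each variable separately, by a series in $O_{\mathbb C_p}[[T]]$. Then $\phi$ is given by a unique element of $O_{\mathbb C_p}[[T_1,\dots,T_n]]$.*

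*Proof.* For one formal group, let $\omega_N$ be the monic polynomial whose roots are the $p^N$-torsion points. It is a unit multiple of $[p^N](T)$. Hence $|\omega_N'|=p^{-N}$ at its roots, $|\omega_N(x)|\le C_xp^{-N}$ for each $|x|<1$, and $\omega_N\to0$ coefficientwise.

(a) The Gauss norm is the supremum on the open polydisc, so it suffices to treat $n=1$. Suppose $\|H\|\le1$ and $\sup_Z|H|\le\varrho$, where $0<\varrho<1$.

Divide $H^j$ by $\omega_N$. The quotient is integral, and by Lagrange interpolation the remainder has norm at most $p^N\varrho^j$. Thus
$$|H(x)|^j\le\max(C_xp^{-N},\,p^N\varrho^j).$$
Choose $p^N$ within a factor $p$ of $\varrho^{-j/2}$ and let $j\to\infty$. This gives $|H(x)|\le\varrho^{1/2}$.

So $\|H\|^2\le\sup_Z|H|$ whenever $\|H\|\le1$. Scaling $\|H\|$ arbitrarily close to 1 proves (a).

(b) Use induction on $n$, and put $M=O_{\mathbb C_p}[[T_1,\dots,T_{n-1}]]$. For $z\in Z_n$, the function $\phi(\cdot,z)$ is given by an element of $M$. Let $\phi_N\in M[1/p][T_n]$ be the Lagrange polynomial interpolating these elements at the roots of $\omega_N$.

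For $x\in\prod_{i<n}Z_i$, the polynomial $\phi_N(x,T_n)$ is the remainder of the integral series $\phi(x,\cdot)$ modulo $\omega_N$. It is therefore integral. By (a), $\phi_N\in M[T_n]$.

Since $\phi_{N+1}-\phi_N\in\omega_NM[T_n]$, the $\phi_N$ converge coefficientwise to an integral series. Being uniformly bounded, they also converge pointwise, so the limit interpolates $\phi$. Uniqueness follows from (a). ∎

We also use that an invertible analytic function on the open unit disc is a constant times a unit of $O_{\mathbb C_p}[[T]]$. This follows from its Newton polygon.

## 4. Families with a constant weight

Let $A$ be a reduced $L$-affinoid algebra and $\mathbf A=A\widehat\otimes_L\mathbb C_p$. The group $G_F$ acts trivially on coefficient rings. Let $\chi:G_F\to A^\times$ be continuous. Assume that its algebraic specialisations are Zariski dense and all regular.

Then $H^1(F,A(\chi))$ is projective of rank $d$ and commutes with base change. It is dual to $H^1(F,A(\chi'))$, where $\chi'=\chi^{-1}\kappa$ [Po, §1]. Put $\mathcal H=H^1(F,A(\chi))\otimes_A\mathbf A$. Primes will denote objects attached to $\chi'$.

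When $H^1$ of a Banach $A$-module is finite over $A$, the coboundaries are closed, so this $H^1$ commutes with $\widehat\otimes_L\mathbb C_p$. We use this without further comment.

The weights $w_\tau\in A$ are defined by $\chi(u)=\exp(\sum w_\tau\log\tau u)$ for $u$ near 1.

**Lemma 2** (Tate's theorem in a family). *Suppose $w_\tau$ is a constant integer $h_\tau$. Put $M_j={\rm gr}^jB_{\rm dR}\widehat\otimes_{F,\tau}A(\chi)$.*

- *For $j\ne-h_\tau$, both $H^0(M_j)$ and $H^1(M_j)$ vanish.*
- *The module $D_\tau=H^0(M_{-h_\tau})$ is invertible over $A$, and $H^1(M_{-h_\tau})=\log\kappa\cdot D_\tau$.*
- *The map ${\rm per}_\tau:D_\tau\otimes_A\mathbf A\to\mathbf A$ is an isomorphism.*

*All of this commutes with specialisation.*

*Proof.* The homomorphism $\log(\chi\kappa^{-h_\tau})$ is an $A$-linear combination of $L$-valued additive characters of $\tau$-weight zero. By [Ta], these are coboundaries in $C\otimes_{F,\tau}L$. So it has the form $g\mapsto(g-1)y$ with $y\in C\widehat\otimes_{F,\tau}A$.

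Subtract an element of $\overline F\otimes A$ from $y$ and pass to an open normal subgroup $G_{F'}$. We may then assume that $y$ is small. Multiplication by $\exp y$ identifies $M_j$ with $C(j+h_\tau)\widehat\otimes A$ as a $G_{F'}$-module. Now apply Tate's computation of $H^i(F',C(j))$ and Galois descent for $F'/F$. ∎

If $h_\tau\le0$, dévissage in $B_{\rm dR}^+/t^{1-h_\tau}$ gives a form $\lambda_\tau:\mathcal H\to\mathbf A$ interpolating the forms of §2.

Let $P$ be a set of embeddings with constant weights $h_\tau\ge1$. Let $\mathbb B_P\subset B_e\otimes L$ be the Banach space of elements with a pole of order at most $h_\tau$ at each $\tau\in P$ and no other pole. Poles at $\tau$ are measured in $B_{\rm dR}\otimes_{F,\tau}L$. The fundamental exact sequence gives
$$0\to A(\chi)\to\mathbb B_P\widehat\otimes_LA(\chi)\to\bigoplus_{\tau\in P}Q_\tau\to0,\qquad Q_\tau=(t^{-h_\tau}B_{\rm dR}^+/B_{\rm dR}^+)\widehat\otimes_{F,\tau}A(\chi).\tag{4}$$
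By Lemma 2, $H^0(Q_\tau)=D_\tau$, and $H^1(Q_\tau)$ injects into $\log\kappa\cdot D_\tau$. The connecting map gives elements $b_\tau\in\mathcal H$ interpolating those of §2.

*The $b_\tau$ are linearly independent at every point.* It suffices to check this at closed points $x$ of ${\rm Sp}\,A$. A relation there gives a nonzero element of $(B_e\otimes\chi_x)^{G_F}$. Then $\chi_x$ is crystalline with smooth part 1, contrary to regularity.

For $h_\tau\le0$, adjointness and density show that $\lambda_\tau$ is a nonzero constant times $\langle\,\cdot\,,b'_\tau\rangle$. So *the $\lambda_\tau$ are also independent at every point.* By density they kill the $b_\tau$.

The *unramified line* through an algebraic $\chi$ consists of its twists by the unramified characters $\pi\mapsto1+z$, $|z|<1$.

**Proposition 3.** *On an unramified line, $f$ is analytic near each regular point. If $\sum h_\tau\notin\{0,d\}$, it is an invertible analytic function on the whole line.*

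*Proof.* On a closed disc of regular points all weights are constant. The preceding discussion shows that $\bigwedge\lambda_\tau$ is an analytic trivialisation of $\det\mathcal H$. The function $J$ is a unit there by its definition. Finally, valuations show that $\chi_0(\pi)\in\{1,q^{-1}\}$ forces $\sum h_\tau\in\{0,d\}$. ∎

## 5. Lubin–Tate lines

Choose $n_0$ so that ${\rm lg}(\pi^nu)=p^{n_0}\log u$ defines a homomorphism $F^\times\to O$. For an embedding $\sigma$, let $\mathfrak X_\sigma$ be the variety of locally $\sigma$-analytic characters of $O$ [ST]. The *$\sigma$-line* through $\chi$ is the family $\chi\cdot(\xi\circ{\rm lg})$, $\xi\in\mathfrak X_\sigma$.

Call $\chi$ *generic* if $\chi(\pi)$ lies outside the countable group generated by $q$, the $\tau(\pi)$ and the roots of unity. Genericity is preserved along $\sigma$-lines and by $\chi\mapsto\chi'$. Generic algebraic characters are regular.

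**Proposition 4.** *On the $\sigma$-line through a generic algebraic character, $f$ is the restriction of an invertible analytic function.*

This is a counterpart for Galois cohomology of the theorem of [MSVW]. The cocycle below is modelled on Colmez [Co] and Berger–Fourquaux [BF]. Shifting weights by $\partial$ follows the cyclotomic method, as in [Be].

### 5.1. Recollections

Use $\sigma$ to identify $\overline F$ with $\overline{\mathbb Q}_p$. Let $\mathcal G$ be the Lubin–Tate group of $\pi$, with logarithm $\ell$ and character $\chi_{\rm LT}$. Put $\partial=d/d\ell$, and fix an $O$-linear isomorphism $u:F/O\to\mathcal G_{\rm tors}$.

A generator of the dual Tate module gives a period $\Omega$ and integral series
$$E(x,T)=\exp(\Omega x\ell(T)),\qquad x\in O.$$
We have $E(x,u(y))=\psi(xy)$, where $\psi(y)=\mathbf e({\rm Tr}(cy))$ for some generator $c$ of $\mathfrak D^{-1}$.

Let $R^+$ be the ring of functions on the open unit disc over $\mathbb C_p$, and $R$ the Robba ring. We use the following from [ST, §§2–4].

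- The map $z\mapsto E(\cdot,z)$ identifies the open disc with $\mathfrak X_\sigma$ over $\mathbb C_p$. An exhausting sequence of closed discs comes from affinoids over $F$.
- The formula $H=\int E(x,T)\,dH$ identifies $R^+$ with the locally $F$-analytic distributions on $O$. The operator $\partial$ becomes multiplication by $\Omega x$.
- The map $H\mapsto\widehat H(x)={\rm Res}(E(x,T)H\,d\ell)$ is a topological isomorphism from $R/R^+$ onto the locally $F$-analytic functions on $O$. This is the generalised Mahler expansion. It extends to Banach coefficients.

Let $W$ be the ring of $O$-Witt vectors of $O_{C^\flat}$. From now on $\varphi$ is the $q$-Frobenius. There is an element $T\in W$ with
$$\varphi T=[\pi]T,\qquad gT=[\chi_{\rm LT}(g)]T,\qquad\theta(\varphi^{-n}T)=u(\pi^{-n}).$$
Put $t_\sigma=\ell(T)$.

Let $B_s$ and $B_s'$ be the Banach algebras of the annulus $[s,qs]$ and the circle $[qs,qs]$ in the Fargues–Fontaine space of $W$. Take $s$ large, that is, near the characteristic $p$ boundary, and such that $t$ has no zero on the circle. We use these standard facts [FF, KR, BF].

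- The map $\varphi-1:B_s\to B_s'$ is surjective, and $B_s[1/t]^{\varphi=1}=B_e\otimes_{\mathbb Q_p}F$.
- Series converging on a fixed annulus $r_0\le|T|<1$ can be evaluated at $T$ in $B_s$, for $s$ large.
- The element $t_\sigma$ has one zero on the annulus, and it is simple. Localisation there is $\iota=\varphi^{-N}:B_s\to B_{\rm dR}^+$, where $N\to\infty$ with $s$. On $B_e\otimes F$, the map $\iota$ is multiplication. On series in $T$, it is Taylor expansion at $u(\pi^{-N})$, with $\ell$ replaced by $\pi^{-N}t_\sigma$.

The following period relation is essentially Fontaine's [Fo]. We prove it because the exact constant matters.

**Lemma 5.** *We have $\Omega t_\sigma=ct$ in ${\rm gr}^1B_{\rm dR}$.*

*Proof.* Let $M\subset Ct$ be the lattice which is the image of $\ker(\theta|_W)$. For $x\in O_{\overline F}$ with lift $\tilde x\in W$, put $dx=\tilde x-x\in Ct/M$. This is an $O$-derivation. Teichmüller lifts and the lifts $[a]\varphi^{-n}T$ give
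$$d\log\mathbf e(y)=yt,\qquad \ell'(u(y))\,du(y)=yt_\sigma .$$

The Cartier pairing on $\mathcal G[p^n]\times\mathcal G^\vee[p^n]$ is defined over $O$. Evaluate it at $u(x/p^n)$ and the chosen dual generator, and apply $d\log$. The result is the sum of the two partial differentials. Multiplying by $p^n$ and passing to the limit gives
$${\rm Tr}(cx)\,t=\Omega x\,t_\sigma+\nu({\rm HT}(x)),\qquad x\in O.$$
Here ${\rm HT}:O\cong T_p\mathcal G\to\omega_{\mathcal G^\vee}\otimes C$ is the equivariant Hodge–Tate map, and $\nu$ is $C$-linear.

Expand each term uniquely as a linear combination of the functions $\tau(x)$. The $\sigma$-component of ${\rm HT}$ is an invariant vector in a sum of copies of $C(\chi_{\rm LT}^{-1})\cong C(-1)$, so it vanishes. Comparing $\sigma$-components proves the lemma. ∎

### 5.2. An analytic cohomology class

Restrict the line to an affinoid $A$ such that $\mathbf A$ is the ring of a closed disc about 0. The weights $h_\tau$ for $\tau\ne\sigma$ are constant. Let $w\in A$ be the $\sigma$-weight, and put
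$$P=\{\tau\ne\sigma:h_\tau\ge1\},\qquad P'=\{\tau\ne\sigma:h_\tau\le0\}.$$
The algebraic points with $w\ge1$ are Zariski dense. Indeed, the disc contains $\xi(x)=\exp(nx/p^{n_0})$ for every positive $n$ divisible by a sufficiently high power of $p$.

Write $\chi=\chi^{\rm cr}\cdot(\delta\circ\chi_{\rm LT})$, where
$$\chi^{\rm cr}(\pi^na)=\chi(\pi)^n\prod_{\tau\ne\sigma}\tau(a)^{h_\tau}\qquad(a\in O^\times).$$
The character $\chi^{\rm cr}$ is constant and crystalline. The character $\delta:O^\times\to A^\times$ is locally $F$-analytic of weight $w$.

Choose a basis $\mathbf p$ of $(B_{\rm cris}\otimes_{F_0}L(\chi^{\rm cr}))^{G_F}$. Then
$$\varphi\mathbf p=\alpha\mathbf p,\qquad\alpha=\chi(\pi)\prod_{\tau\ne\sigma}\tau(\pi)^{-h_\tau}.$$
On the annulus, $\mathbf p$ has order $-h_\tau$ at each $\tau\ne\sigma$ and no other zeros or poles.

On series with coefficients in $\mathbf A$, define
$$a\cdot H=\delta(a)H([a]T)\quad(a\in O^\times),\qquad \Phi H=\alpha H([\pi]T).$$
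The map $H\mapsto H(T)\mathbf p$ intertwines these operators with $G_F$ and $\varphi$.

The operator $\Phi-1$ is bijective on $\ell^{-n}R^+_{\mathbf A}$ for every $n\ge0$. To see this, note that it acts on $\ell^j$ by $\alpha\pi^j-1$, which is nonzero by genericity. On $\ell^{-n}T^jR^+_{\mathbf A}$ with $j$ large, the series $\sum_i\Phi^i$ converges.

Choose $\Theta\in R_{\mathbf A}$ with
$$\widehat\Theta(x)=1_{O^\times}(x)\,\delta(x)/x.$$
Since $\widehat{a\cdot H}(x)=\delta(a)a^{-1}\widehat H(x/a)$, we have $a\cdot\Theta-\Theta\in R^+_{\mathbf A}$. Put
$$Y_a=(\Phi-1)^{-1}(a\cdot\Theta-\Theta)\in R^+_{\mathbf A}.$$

Take $s$ so large that $\Theta$ can be evaluated in $B_s$ and $\delta$ is analytic on cosets modulo $\pi^N$. Solve $(\varphi-1)X=\Theta\mathbf p$ with $X\in B_s\widehat\otimes_F\mathbf A(\chi)$, and set
$$\mathbf c_g=(g-1)X-Y_{\chi_{\rm LT}(g)}\,\mathbf p .$$
This is a continuous cocycle killed by $\varphi-1$, and its poles are bounded by those of $\mathbf p$. It therefore defines a class
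$$\mathbf c\in H^1(F,\mathbb B_P\widehat\otimes\mathbf A(\chi)).$$
Changing $X$, or changing $\Theta$ by an element of $R^+_{\mathbf A}=(\Phi-1)R^+_{\mathbf A}$, changes the cocycle by a coboundary.

Define the unit
$$\Upsilon=-\Omega\,{\rm per}_\sigma(\mathbf p)\,\chi(-c)^{-1}\prod_{\tau\ne\sigma}\tau(-c)^{h_\tau}\in\mathbf A^\times .$$

**Lemma 6.** *At an algebraic point, put $\varpi=\Upsilon J(\chi_0)/\Gamma^*(1-w)$. If $w\ge1$, then $\mathbf c$ is the image of $\varpi b_\sigma$. If $w\le0$, then $\lambda_\sigma(\mathbf c)=\varpi$.*

The last expression makes sense because $\mathbb B_P$ has no pole at $\sigma$.

*Proof.* At this point $\delta(x)=\chi_0(x)x^w$ and $\beta=\alpha\pi^{-w}$, and the conductor of $\chi_0$ divides $\pi^N$. Put
$$\gamma(y)=\int_{O^\times}\chi_0(x)\psi(-xy)\,dx .$$

Suppose a function $B$ on $F/O$ and a constant $e$ satisfy
$$\beta B(\pi y)-B(y)=e\,\Omega^{1-w}\gamma(y).\tag{5}$$
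Solving recursively from $y=0$ and using (3) gives
$$-\beta^{-N}B(\pi^{-N})=e\,\Omega^{1-w}\Bigl(\frac{\gamma(0)}{1-\beta}+\sum_{i=1}^N\beta^{-i}\gamma(\pi^{-i})\Bigr)=e\,\Omega^{1-w}\chi_0(-c)^{-1}J(\chi_0).$$
By Lemma 5, the coefficient of $t^{-w}$ in $t_\sigma^{-w}\mathbf p$ is $(\Omega/c)^w{\rm per}_\sigma(\mathbf p)$. Hence
$$\text{the coefficient of }t^{-w}\text{ in }-\beta^{-N}B(\pi^{-N})\,t_\sigma^{-w}\mathbf p\ \text{ is }\ (-1)^{w-1}e\,\Upsilon J(\chi_0).\tag{6}$$

*Case $w\ge1$.* Fourier inversion gives $1_{O^\times}\chi_0(x)=\sum_y\gamma(y)\psi(xy)$. Computing residues, we find that $\Theta$ is meromorphic on the disc, with principal part
$$(w-1)!\,\Omega^{1-w}\gamma(y)\,\ell^{-w}\quad\text{at }u(y)\tag{7}$$
and no other poles.

Put $Y=(\Phi-1)^{-1}\Theta\in\ell^{-w}R^+$. By induction on the order of $y$, its principal part at $u(y)$ is $B(y)\ell^{-w}$, where $B$ satisfies (5) with $e=(w-1)!$.

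We have $Y_a=a\cdot Y-Y$, so $\mathbf c_g=(g-1)(X-Y\mathbf p)$. The element $X-Y\mathbf p$ is $\varphi$-invariant, and away from $\sigma$ it has only the poles allowed in $\mathbb B_P$.

Its polar part at $\sigma$ is that of $-\iota(Y\mathbf p)$. This is a $G_F$-invariant element of $(F_N\otimes_F\mathbb C_p)\,t_\sigma^{-w}\mathbf p$, where $F_N=F(u(\pi^{-N}))$. It therefore lies in $D_\sigma\otimes\mathbb C_p$, and $\mathbf c$ is the image of its exponential. By (6), its period is $(-1)^{w-1}(w-1)!\,\Upsilon J(\chi_0)=\varpi$.

*Case $w\le0$.* Put $j=-w$. The derivative at $a=1$ of the action of $O^\times$ is $F$-linear and equals $\nabla_w=\ell\partial+w$. In particular $\nabla_w\Theta\in R^+$. We first compute
$$I(\delta)=\int_{O^\times}\delta^{-1}\,d(\nabla_w\Theta).$$
The functional $\int_{O^\times}\delta^{-1}$ is invariant under the twisted action, so it kills $\nabla_wR^+$. Thus $I(\delta)$ does not depend on the choice of $\Theta$.

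For the character $x\delta$ we may use $-\Omega^{-1}\partial\Theta$. Since $\nabla_{w+1}\partial=\partial\nabla_w$, we get $I(x\delta)=-I(\delta)$.

In weight one, $\nabla_1\Theta=\partial(\ell\Theta)$. By (7), the distribution $\ell\Theta$ agrees with $1_{O^\times}\chi_0(-x)\,dx$ on locally constant functions. So $I(x\chi_0)=\Omega\chi_0(-1)(1-q^{-1})$, and therefore
$$I(\delta)=(-1)^{w-1}\Omega\,\chi_0(-1)(1-q^{-1}).\tag{8}$$

Consider the projector $H\mapsto H-q^{-1}\sum_{\pi y=0}H(T+_{\mathcal G}u(y))$. It multiplies $\widehat H$ by $1_{O^\times}$, commutes with $\nabla_w$, and restricts distributions to $O^\times$. Applying it to $\Theta$, we may assume that $\nabla_w\Theta$ is supported on $O^\times$.

For $H\in R^+$, let $H_j(y)$ be the coefficient of $\ell^j$ in its expansion at $u(y)$. Let $\overline H_j(y)$ be the average of $\chi_0(a)H_j(ay)$ over $a\in O^\times$. We have
$$H_j(y)=\frac{\Omega^j}{j!}\int\psi(xy)x^j\,dH.$$
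For $H=\nabla_w\Theta$, this and (8) give
$$\overline H_j(y)=\frac{\Omega^j\chi_0(-1)I(\delta)}{j!\,(1-q^{-1})}\,\gamma(y)=\frac{(-1)^{w-1}}{j!}\,\Omega^{1-w}\gamma(y).$$
Put $Y=(\Phi-1)^{-1}\nabla_w\Theta$. Then $B=\overline Y_j$ satisfies (5) with $e=(-1)^{w-1}/j!$.

After applying $\iota$, the class $\mathbf c$ is represented by $a\mapsto-\iota(Y_a\mathbf p)$. By Lemma 2, only its component in $(F_N\otimes_F\mathbb C_p)\,t_\sigma^j\mathbf p$ contributes.

The group $O^\times$ acts on this space through a finite quotient. So the class of that component is $\log a$ times the average of its derivative at $a=1$. The derivative of $Y_a$ is $Y$. Hence the average has component $-\beta^{-N}B(\pi^{-N})t_\sigma^j\mathbf p$ at $u(\pi^{-N})$.

Finally, $\log\chi_{\rm LT}-\log\kappa$ is the coboundary of $\log\theta(t_\sigma/t)\in C$. So (6) gives $\lambda_\sigma(\mathbf c)=\Upsilon J(\chi_0)/j!=\varpi$. ∎

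### 5.3. Proof of Proposition 4

By (4) and Lemma 2, the obstruction to lifting $\mathbf c$ to $\mathcal H$ lies in a free $\mathbf A$-module. By Lemma 6 it vanishes at the dense set of algebraic points with $w\ge1$, so it is zero. Choose a lift and call it $\mathbf c$ again.

At those points, $\mathbf c\equiv\varpi b_\sigma$ modulo the $b_\tau$ with $\tau\in P$. By density, $\mathbf c$ lies in
$$\mathcal K=\bigcap_{\tau\in P'}\ker\lambda_\tau,$$
which is a direct summand of $\mathcal H$ of rank $|P|+1$.

Apply the same construction to $\chi'$. The resulting class $\mathbf c'$ pairs to zero with $b_\tau$ for $\tau\in P$. At algebraic points with $w\ge1$, Lemma 6 and (3) show that $\langle\mathbf c,\mathbf c'\rangle$ is a fixed nonzero constant times
$$\Upsilon\Upsilon'\,\frac{J(\chi_0)J(\chi_0^{-1}|\cdot|_F)}{\Gamma^*(1-w)\Gamma^*(w)}=\Upsilon\Upsilon'\,N\mathfrak D\;\chi_0(-1)(-1)^{w-1}.$$
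The last sign is constant, because $\chi(-1)$ is constant on the line. So $\langle\mathbf c,\mathbf c'\rangle$ is a unit of $\mathbf A$. It follows that $\mathbf c$ and the $b_\tau$, $\tau\in P$, form a basis of $\mathcal K$.

Put $x_\sigma=\mathbf c$ and $x_\tau=b_\tau$ for $\tau\in P$. Complete these to a basis of $\mathcal H$ by elements $x_\tau$, $\tau\in P'$, dual to the corresponding $\lambda_\tau$. At every algebraic point, for either sign of $w$, Lemma 6 gives
$$\varepsilon_\chi\Bigl(\bigwedge_\tau x_\tau\Bigr)=\Upsilon\prod_{\tau\ne\sigma}\Gamma^*(1-h_\tau).$$
Both $\bigwedge x_\tau$ and $\mathbf z$ are bases of $\det\mathcal H$. So $f$ is interpolated by a unit of $\mathbf A$. By density these units agree as the disc grows. ∎

## 6. Proof of Theorem B

Twisting by a character of $\Gamma_F$, we may assume that $\chi_1$ is generic and algebraic with all weights $-1$. The map $({\rm lg},{\rm val})$ identifies $\Gamma_F$ with an open subgroup of $O\times\mathbb Z_p$.

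Let $\mathcal W$ and $\mathbb D$ be the character varieties of $O\times\mathbb Z_p$ and $\mathbb Z_p$. Multiplication of characters gives
$$\Pi:\mathcal Y=\prod_\sigma\mathfrak X_\sigma\times\mathbb D\longrightarrow\mathcal W.$$
Over $\mathbb C_p$, the source is the product of the generic fibres of $d+1$ one-dimensional formal groups.

**A bounded function on $\mathcal Y$.** Consider $y\mapsto f(\chi_1\Pi(y))$ on the torsion points of $\mathcal Y$. By Propositions 3 and 4, it is given in each variable by an invertible function on the open disc. Its absolute value is therefore constant in each variable, and hence constant.

After scaling, Lemma 1 applies to this function and its reciprocal. So it is interpolated by a bounded analytic function $\tilde\mu$ on $\mathcal Y$ with bounded inverse. By uniqueness, $\tilde\mu$ is invariant under the torsion points of $\ker\Pi$.

**Descent.** The map $\Pi$ is an isomorphism on Lie algebras. It therefore identifies small affinoid open subgroups $\mathcal Y_0$ and $\mathcal W_0$. It is also surjective on $p^n$-torsion. Hence
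$$[p^n]^{-1}\mathcal Y_0\to[p^n]^{-1}\mathcal W_0$$
is a finite étale Galois cover with group $(\ker\Pi)[p^n]$.

The targets exhaust $\mathcal W$. So $\tilde\mu$ descends to a bounded function on $\mathcal W$, that is, to a measure $\mu$ on $O\times\mathbb Z_p$. Its values at characters of finite order depend only on their restrictions to $\Gamma_F$, so $\mu$ is supported on $\Gamma_F$. The same applies to $\tilde\mu^{-1}$. Thus $\mu\in\mathbf\Lambda^\times$.

**Interpolation.** View $\mu$ as a function of $\chi=\chi_1\xi$. It equals $f$ at all finite order twists of $\chi_1$. By Proposition 3 and Lemma 1(a), it equals $f$ on the unramified lines through these twists. These lines contain every character in the family with all weights $-1$.

Now change the weights one at a time. Proposition 4 and Lemma 1(a) extend the equality $f=\mu$ from the torsion points of a generic $\sigma$-line to all its algebraic points. After $d$ steps, it holds at every generic algebraic character.

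Finally, each regular character is a limit of generic ones on its unramified line. Proposition 3 gives $f=\mu$ there too.

Define $\varepsilon(\mathbf z)=\mu$. Uniqueness follows from Lemma 1(a). ∎

## 7. The global theorem

### 7.1. Proof of Theorem A

**Local factors.** Fix a branch. For $v\mid p$, the restriction of $\rho^{-1}\kappa$ to $G_{k_v}$ has all weights $m$ and smooth part $\vartheta_v|\cdot|_v^m$. It is regular when $\rho$ is.

The number $J(\vartheta_v|\cdot|_v^m)$ equals $N\mathfrak D_v\cdot\mathfrak g(\vartheta_v|\cdot|_v^{m-1})$ divided by the Euler factor at $v$ in $\mathcal R_\rho$. Also
$$\prod_{v\nmid\infty}\mathfrak g(\vartheta_v|\cdot|_v^{m-1})=g(\vartheta)(d_kN\mathfrak f)^{m-1}.$$

For $v\nmid p$ we have $\vartheta_v|\cdot|_v^{m-1}=\rho\circ{\rm rec}_v$. Write $\rho=\rho_0\xi$, with $\rho_0$ fixed and $\xi$ a character of ${\rm Gal}(k_\infty/k)$. Since $\xi$ is unramified at $v$, the Gauss sum at $v$ is a nonzero constant times $\xi({\rm rec}_vb)^{-1}$. It is thus a unit Iwasawa function, equal to 1 for almost all $v$.

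Changing the extensions of the embeddings, or the basis of $\mathbb Z_p(1)$, also multiplies regulators by units. Hence $\mathcal R_\rho$ equals $\bigotimes_{v\mid p}\varepsilon_{\rho^{-1}\kappa}$ up to a unit Iwasawa function of $\rho$.

Let $\mathcal C$ be the semilocal Iwasawa cohomology complex of $\mathbb Z_p(1)$ over $K_\infty$, with $p$ inverted. Put $\Lambda'=O_{\mathbb C_p}[[G]][1/p]$. On each branch, $\mathcal C$ is a sum of base changes of the complexes in Theorem B. We obtain an isomorphism
$$\det{}_\Lambda^{-1}\mathcal C\otimes_\Lambda\Lambda'\xrightarrow{\ \sim\ }\Lambda'\tag{9}$$
which specialises to $\mathcal R_\rho$ at every regular $\rho$.

**Units.** The ring $\Lambda$ is a product of principal ideal domains, and $U$ has rank $r$. By Kummer theory and local class field theory, both $H^1(\mathcal C)/U$ and $H^2(\mathcal C)$ are isomorphic to $\bigoplus_{v\mid p}\mathbb Q_p[G/G_v]$. Their characteristic ideals cancel, so
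$$\det{}_\Lambda^{-1}\mathcal C={\rm char}(U_{\rm tors})^{-1}\cdot\textstyle\bigwedge^r(U/U_{\rm tors}).\tag{10}$$

The module $U_{\rm tors}$ is a sum of copies of $\mathbb Q_p(1)$, one for each local tower above $p$ that contains $\mu_{p^\infty}$ [Iw, §12]. All these torsion modules vanish at regular characters. So (10) is compatible with specialisation there.

Combining (9) and (10) gives a map ${\rm Col}:\bigwedge^rU\to\Lambda'$ interpolating the $\mathcal R_\rho$. Its kernel is the torsion submodule, and its image generates ${\rm char}(U_{\rm tors})\Lambda'$.

**Rationality.** A bounded series over $\mathbb C_p$ can have infinitely many zeros, so we must descend to $\Lambda$. Let $s\in G_{\mathbb Q_p}$, and let $\chi$ be regular of finite order. Write $s\tau_i=\tau_{\varsigma(i)}g_i$, with $\varsigma$ a permutation and $g_i\in G_k$. Then $\prod g_i$ represents the transfer ${\rm Ver}(s)$. By (1),
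$$s\bigl(\det\lambda_{i,\chi}(u_j)\bigr)={\rm sgn}(\varsigma)\,(s\chi)({\rm Ver}\,s)\,\det\lambda_{i,s\chi}(u_j).$$
Also $s\sqrt{d_k}={\rm sgn}(\varsigma)\sqrt{d_k}$.

Suppose $s$ acts on roots of unity through $a\in\widehat{\mathbb Z}^\times$. Then ${\rm Ver}(s)={\rm rec}_k(a^{-1})$. Substituting in the Gauss sums gives
$$s(g(\chi))=(s\chi)({\rm Ver}\,s)\,g(s\chi).$$
Hence $s(\mathcal R_\chi(\eta))=\mathcal R_{s\chi}(\eta)$.

A bounded series vanishing at all but finitely many torsion points is zero: multiply by a polynomial and use Lemma 1(a). So ${\rm Col}(\eta)$ is $G_{\mathbb Q_p}$-invariant, and therefore lies in $\Lambda$. The same remark gives uniqueness. This proves A(1).

Generators of the image of ${\rm Col}$ and of ${\rm char}(U_{\rm tors})$ differ by an invariant unit of $\Lambda'$, which is a unit of $\Lambda$. This proves the first sentence of A(3).

**Rigidity.** On a branch, use the coordinate $T=\xi(\gamma_0)-1$, where $\gamma_0$ generates ${\rm Gal}(k_\infty/k)$. By Deligne–Ribet [DR], $\mathcal L_S$ is a bounded power series over a finite extension of $\mathbb Q_p$, apart from a possible simple pole at $\rho=1$.

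The same is now true of $\mathcal L_S-2^r{\rm Col}(\eta)$. By Weierstrass preparation, this difference either vanishes identically or has finitely many zeros. This proves A(2).

If $S\ne\emptyset$, an Euler factor cancels the possible pole, so $\mathcal L_S\in\Lambda$. The hypothesis on $\mu_{2p}$ gives $U_{\rm tors}=0$, so ${\rm Col}$ is bijective. The unique solution is $\eta=2^{-r}{\rm Col}^{-1}(\mathcal L_S)$. This completes A(3). ∎

### 7.2. Recovering Solomon's theorem

Assume Solomon's hypotheses, and let $S$ be the set of primes outside $p$ that ramify in $K/k$. His equation at $(m,n)$ is
$$\Phi_{n,p}(m)=\frac{2^r}{\sqrt{d_k}}\,\check{\mathcal R}_{1-m,n}(\eta).$$
Both sides vanish at characters of level less than $n$ [So, Proposition 5.1]. At a character $\chi$ of exact level $n\ge n_2$, he rewrites it as $C_\theta=C_{\theta,\eta}$. His formula for $C_\theta$ is exactly $\mathcal L_S(\chi\langle\kappa\rangle^{1-m})$.

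His Gauss sum is $\sum_ae^{2\pi i{\rm Tr}\,a}\chi(a\mathfrak f\mathfrak D_k)^{-1}$, summed over generators $a$ of $\mathfrak f^{-1}\mathfrak D_k^{-1}/\mathfrak D_k^{-1}$. The product formula gives
$$\chi(a\mathfrak f\mathfrak D_k)^{-1}=\prod_{v\mid\mathfrak f}\chi_v(a)\prod_{v\nmid\mathfrak f\infty}\mathfrak g(\chi_v).$$
So his sum equals $g(\chi)$, by the Chinese remainder theorem.

Such a $\chi$ is ramified at every prime above $p$. Thus (1) and [So, Lemma 4.5] give $C_{\theta,\eta}=2^r\mathcal R_\chi(\eta)$ at $m=1$. Both sides are Iwasawa functions, by [So, Proposition 5.3] and A(1). They therefore agree for all $m$.

So Solomon's equation at $(m,n)$ is equivalent to (2) for all $\chi\langle\kappa\rangle^{1-m}$ with $\chi$ of exact level $n$. Infinitely many pairs $(m,n)$ supply infinitely many characters in every branch. Hence A(2) contains his Theorem 4.1 and, in the same way, its semilocal version, Theorem 6.1.
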